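\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wz}{W^{1,p}_0}
\newcommand{\Ra}{\mathcal{R}}

\begin{document}

\title[Optimal sets in the whole space]{Optimal sets in the whole space\\
for the higher eigenvalues of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $1<p<\infty$, any nondecreasing and lower semicontinuous function of the first $k$ variational eigenvalues of the $p$-Laplacian has a minimizer among all $p$-quasi open subsets of $\R^N$ of given measure, with no confining box. This solves a problem posed by Degiovanni and Mazzoleni. For unit measure, the minimizer can be taken with perimeter at most $Ck^{1/N}$ and diameter at most $Ck^{1-1/N}$, where $C$ depends only on $N$ and $p$. If the function is locally Lipschitz and grows at a positive rate in the first eigenvalue, then every minimizer is open and connected, and all its eigenfunctions are Lipschitz continuous.
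\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Minimizing the eigenvalues of the Dirichlet Laplacian under a measure constraint is a classical problem (see~\cite{henrot}), which more recently has been studied also for the $p$-Laplacian $\Delta_pu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$. Let $N\ge2$ and $1<p<\infty$. The \emph{variational eigenvalues} of a $p$-quasi open set $A\subseteq\R^N$ of finite measure $|A|$ are
\begin{equation}\label{eq:def}
\la_m(A)=\inf_K\,\max_{u\in K}\int|\nabla u|^p\,,\qquad m\ge1\,.
\end{equation}
Here $K$ ranges over the compact symmetric subsets of $\{u\in\Wz(A):\|u\|_p=1\}$ with $i(K)\ge m$, and $i$ is a fixed index, such as the Krasnosel'skii genus or the cohomological index. For $p=2$ these are the usual eigenvalues. For $p\neq2$ the equation $-\Delta_pu=\la|u|^{p-2}u$ may have further ones~\cite{bobkov}.

When the competitors are confined to a box, optimal sets exist. This is due to Buttazzo and Dal Maso~\cite{bdm} for $p=2$, to Fusco, Mukherjee and Zhang~\cite{fmz} for the first two eigenvalues, and to Degiovanni and Mazzoleni~\cite[Theorem~1.3]{dm} in general.

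\begin{theorem}[Degiovanni--Mazzoleni]\label{thm:dm}
Suppose that $\Om\subseteq\R^N$ is open, $0<c\le|\Om|<\infty$, and $F:\R^k\to\R$ is lower semicontinuous and nondecreasing in each variable. Then $F(\la_1(A),\dots,\la_k(A))$ attains its minimum over the $p$-quasi open sets $A\subseteq\Om$ with $|A|=c$.
\end{theorem}

The case $\Om=\R^N$ is posed as an open problem in the introduction of~\cite{dm}. For $p=2$ it was solved by Bucur~\cite{bucur} and by Mazzoleni and Pratelli~\cite{mp}; see also~\cite{bm}. Those proofs use the linear space spanned by the first $k$ eigenfunctions, which has no counterpart for $p\neq2$, and we know of no later solution. Our main result removes the box with no additional assumption. We denote by $P$ the De Giorgi perimeter.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $k\ge1$, $c>0$, and let $F:\R^k\to\R$ be lower semicontinuous and nondecreasing in each variable. Then
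\begin{equation}\label{eq:pb}
\min\bigl\{F(\la_1(A),\dots,\la_k(A)):\ A\subseteq\R^N\text{ is $p$-quasi open},\ |A|=c\bigr\}
\end{equation}
has a solution $A$ such that
\[
\operatorname{diam}A\le C\,k^{1-1/N}c^{1/N}\,,\qquad P(A)\le C\,k^{1/N}c^{1-1/N}\,,
\]
where $C$ depends only on $N$ and $p$.
\end{theorem}

We are not aware of bounds of these orders in $k$ even for $p=2$. They come from a result in which $F$ does not appear. Call a $p$-quasi open set $A$ with $0<|A|<\infty$ \emph{$k$-optimal} if no $p$-quasi open set $E$ with $|E|=|A|$ satisfies $\la_j(E)<\la_j(A)$ for all $j\le k$.

\begin{theorem}\label{thm:pareto}
The following facts hold, with $C$ depending only on $N$ and $p$:
\begin{itemize}
\item[$(a)$] for every $p$-quasi open set $A$ with $0<|A|<\infty$ there is a $k$-optimal set $\widehat A$ with $|\widehat A|=|A|$ and $\la_j(\widehat A)\le\la_j(A)$ for all $j\le k$;
\item[$(b)$] every $k$-optimal set $A$ of measure $c$ satisfies
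\[
\la_k(A)\le C(k/c)^{p/N}\,,\qquad P(A)\le C\,k^{1/N}c^{1-1/N}\,,
\]
and is covered, up to a set of zero capacity, by at most $Ck$ balls of radius $(c/k)^{1/N}$.
\end{itemize}
\end{theorem}

If $F$ increases strictly when all its variables do, as for the minimization of $\la_k$, then $(b)$ applies to \emph{every} solution of~\eqref{eq:pb}.

It is natural to ask for an open minimizer. For $p>N$ quasi open sets are open, so Theorem~\ref{thm:main} provides one for every $F$. For all $p$ we prove the following.

\begin{theorem}\label{thm:open}
Let $F:\R^k\to\R$ be locally Lipschitz and nondecreasing in each variable. Assume that for every compact $Q\subseteq\,]0,\infty[^k$ there is $\delta>0$ such that
\[
F(x+te_1)\ge F(x)+\delta t\qquad\text{whenever $t\geq0$ and $x,\,x+te_1\in Q$}\,.
\]
Then every solution of~\eqref{eq:pb} coincides, up to a set of zero capacity, with a bounded, open and connected set. Its torsion function and all its eigenfunctions, extended by zero, are Lipschitz continuous on $\R^N$.
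\end{theorem}

This covers $\la_1+\dots+\la_k$, and also $\la_k+\eps\la_1$ for every $\eps>0$. For $p=2$ and $F$ increasing at a positive rate in \emph{every} variable, openness is proved in~\cite{bmpv}, and the boundary is studied in~\cite{kl1,mtv}. Connectedness fails for $\la_2$ alone, which for $p=2$ is minimized by two disjoint balls.

Two questions are left unanswered. We do not prove that an open minimizer exists for $p\le N$ and arbitrary $F$; to our knowledge this is unknown even for $\la_k$ with $p=2$ (see~\cite{kl2}). Nor do we claim that the powers of $k$ in Theorem~\ref{thm:main} are optimal.

Let us describe the method and its sources. In place of the span of the eigenfunctions we use almost optimal sets $K$ whose elements are dominated, together with their $p$-Laplacians, by slowly varying functions with bounded $L^p$ norm. They are built by inverse iteration, which was used in~\cite{dl} to obtain families bounded in $L^\infty$. The $L^p$ bound lets us perturb a set in many places at once, paying only for the worst one, and this gives the dependence on $k$. Shape subsolutions, and their comparison with the torsion energy, are due to Bucur~\cite{bucur}, who built on Alt and Caffarelli~\cite{ac}. To handle a general $F$ we minimize $\max_j\la_j/a_j$, a standard device in multiobjective optimization. In Theorem~\ref{thm:open}, bringing two components into contact and comparing with the first eigenfunction are ideas used for $p=2$ in~\cite{mtv}. Lemma~\ref{lem:flat} is modelled on the linear expansion at a boundary point in~\cite{caff}, and the final Lipschitz estimate is in the spirit of~\cite{dp}.

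Section~\ref{sect:prelim} collects the preliminaries. Section~\ref{sect:inner} estimates the change of $\la_m$ under inner perturbations of an arbitrary set, and Section~\ref{sect:sub} applies these estimates to shape subsolutions. Theorems~\ref{thm:main} and~\ref{thm:pareto} are proved in Section~\ref{sect:exist}, and Theorem~\ref{thm:open} in Section~\ref{sect:open}.

\section{Notations and preliminaries}\label{sect:prelim}

We write $p'=p/(p-1)$, $B_r=B_r(0)$ and $\Ra(u)=\|\nabla u\|_p^p/\|u\|_p^p$. Suprema of Sobolev functions are essential suprema. Up to the end of Section~\ref{sect:exist}, the constants $C$ depend only on $N$ and $p$. We often use the Sobolev inequality
\begin{equation}\label{eq:sob}
\|v\|_p\le C\,|\{v\ne0\}|^{1/N}\|\nabla v\|_p\,.
\end{equation}
It holds on $\R^N$, and also on a ball provided that $v$ vanishes on at least half of it.

\subsection*{Quasi open sets and inf-sup values}
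We refer to~\cite[Section~2]{dm} and~\cite{hkm} for capacity, and say ``quasi open'' for ``$p$-quasi open''. Sobolev functions are taken quasi continuous, and sets differing by a set of zero capacity are identified. The space $\Wz(A)$ is the closed subspace of $W^{1,p}(\R^N)$ of functions vanishing quasi everywhere outside $A$. If $u\in W^{1,p}(\R^N)$ then $\{u>0\}$ is quasi open, and every bounded quasi open set has this form. A quasi open set of measure zero has zero capacity. Hence every quasi open set $A$ is contained in the closed set
\[
A^\sharp=\{x:\ |A\cap B_r(x)|>0\text{ for all }r>0\}\,.
\]

The index $i$ is any index as in~\cite[Section~3]{dm}. Apart from Theorem~\ref{thm:dm}, we use only two properties: odd continuous maps avoiding $0$ do not decrease $i$, and the unit sphere of an $m$-dimensional normed space has index $m$. Thus, if $i(K)\ge m$ and $\pi:K\to\Wz(E)\setminus\{0\}$ is odd and continuous, then
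\begin{equation}\label{eq:push}
\la_m(E)\le\max_{\xi\in K}\Ra(\pi(\xi))\,.
\end{equation}
We set $\la_m(A)=+\infty$ if $|A|=0$. The values $\la_m$ do not increase when the set is enlarged, $\la_m(tA)=t^{-p}\la_m(A)$, and $\la_1(A)\ge C^{-1}|A|^{-p/N}$ by~\eqref{eq:sob}.

We say that $A$ \emph{splits} into disjoint quasi open sets $A_1,\dots,A_s$ if it is their union and $u\chi_{A_l}\in\Wz(A_l)$ for all $u\in\Wz(A)$ and all $l$.

\begin{lemma}\label{lem:elem}
Let $A$ be quasi open with $0<|A|<\infty$.
\begin{itemize}
\item[$(a)$] If $u_1,\dots,u_m\in\Wz(A)\setminus\{0\}$ and $u_ju_l=0$ for $j\ne l$, then $\la_m(A)\le\max_l\Ra(u_l)$.
\item[$(b)$] We have $\la_m(A\cap B_n)\to\la_m(A)$ as $n\to\infty$.
\item[$(c)$] If $A$ splits into $A_1,\dots,A_s$ and the translates $A_l+z_l$ are disjoint up to null sets, then their union $A^*$ satisfies $|A^*|=|A|$ and $\la_m(A^*)\le\la_m(A)$ for all $m$.
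\item[$(d)$] If $A^\sharp$ is covered by $n$ open balls of radius $\rho$, there is a set $A^*$ as in $(c)$ with $A^*\subseteq B_{2n\rho}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(a)$, use the unit sphere of the span of the $u_l$. For $(b)$, multiply by cut-off functions; the products converge uniformly on compact subsets of $W^{1,p}(\R^N)$. For $(c)$, the linear map $u\mapsto\sum_l(u\chi_{A_l})(\cdot-z_l)$ preserves $\|u\|_p$ and $\|\nabla u\|_p$.

For $(d)$, let $U_l$ be the connected components of the union of the balls, with $U_l$ made of $n_l$ balls. Since $A^\sharp\cap U_l$ is compact, $A$ splits into the sets $A\cap U_l$. Each $U_l$ lies in a ball of radius $2n_l\rho$, and these balls can be lined up along a diameter of $B_{2n\rho}$.
\end{proof}

\subsection*{Subsolutions of the $p$-Laplace equation}
Equations and inequalities ``in $A$'' are tested with (nonnegative) functions of $\Wz(A)$. The \emph{torsion function} $w_A$ is the minimizer in $\Wz(A)$ of
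\[
J(v)=\int|\nabla v|^p-p\int v\,,
\]
so that $-\Delta_pw_A=1$ in $A$. With $T(A)=\int w_A$ we have $J(w_A)=(1-p)T(A)$. By the weak comparison principle, $0\le w_E\le w_A$ if $E\subseteq A$. Likewise $|u|\le Lw_A$ if $u\in\Wz(A)$ and $|\Delta_pu|\le L^{p-1}$ in $A$.

\begin{lemma}\label{lem:sub}
The following facts hold:
\begin{itemize}
\item[$(a)$] if $u\in\Wz(A)$ and $-\Delta_pu=f\in L^{p'}$ in $A$, then $-\Delta_p|u|\le|f|\chi_A$ in $\R^N$;
\item[$(b)$] if $-\Delta_pv_1\le g$ and $-\Delta_pv_2\le g$ in a ball, with $g$ bounded, then the same holds for $\max\{v_1,v_2\}$;
\item[$(c)$] if $v\in W^{1,p}(B_{2r})$, $v\ge0$ and $-\Delta_pv\le b$ in $B_{2r}$ for a constant $b\ge0$, then
\begin{gather}
\int_{B_r}|\nabla v|^p\le C\int_{B_{2r}}(r^{-p}v^p+bv)\,,\label{eq:cacc}\\
\sup_{B_r}v\le Cr^{-N}\int_{B_{2r}}v+Cr^{p'}b^{1/(p-1)}\,.\label{eq:sup}
\end{gather}
\end{itemize}
\end{lemma}

\begin{proof}
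Let $\varphi\ge0$ be a test function and $H_\delta(s)=\max\{-1,\min\{1,s/\delta\}\}$. For $(a)$, test with $\varphi H_\delta(u)$. For $(b)$, put $H=H_\delta((v_1-v_2)^+)$, test the two inequalities with $\varphi H$ and $\varphi(1-H)$, and add. In both cases the term containing $H_\delta'$ is nonnegative; drop it and let $\delta\to0$. Part $(c)$ consists of the Caccioppoli inequality and the local boundedness estimate, see~\cite{tr} and~\cite[Chapter~3]{mz}.
\end{proof}

The local boundedness theorem in these references also covers $-\Delta_p|u|\le\la|u|^{p-1}$, so eigenfunctions of bounded quasi open sets are bounded. In Section~\ref{sect:open} we also use the Harnack inequality for nonnegative $p$-harmonic functions~\cite{hkm} and the interior gradient estimates of~\cite{dib,tol}: if $\Delta_ph=0$ and $|\Delta_pv|\le b$ in $B_r$, then
\begin{equation}\label{eq:grad}
\sup_{B_{r/2}}|\nabla h|^p\le \frac{C}{r^N}\int_{B_r}|\nabla h|^p\,,\qquad
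\sup_{B_{r/2}}|\nabla v|\le \frac Cr\sup_{B_r}|v|+C(rb)^{1/(p-1)}\,.
\end{equation}

\section{Inner perturbations of inf-sup values}\label{sect:inner}

Throughout this section $A$ is a quasi open set with $0<|A|<\infty$. We first construct the test families on which the rest of the paper depends.

\begin{lemma}\label{lem:family}
Let $\la>\la_m(A)$. There exist a compact symmetric set $K$ with $i(K)\ge m$, an odd continuous map $\xi\mapsto u_\xi$ from $K$ to $\Wz(A)$, and an even continuous map $\xi\mapsto M_\xi$ from $K$ to $W^{1,p}(\R^N)$, such that each pair $(u,M)=(u_\xi,M_\xi)$ satisfies:
\begin{itemize}
\item[$(a)$] $\|u\|_p=1$ and $\|\nabla u\|_p^p\le\la$;
\item[$(b)$] $M$ is positive and Lipschitz, $|\nabla M|\le\la^{1/p}M$ and $\|M\|_p\le C$;
\item[$(c)$] $|u|\le M$, and $-\Delta_pu=f$ in $A$ with $|f|\le\la M^{p-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling we may assume $\la=1$. Choose $K$ admissible in~\eqref{eq:def} with $\max_K\Ra<1$. Let $\xi_L$ be the truncation of $\xi\in K$ between $\pm Le^{-|x|}$. Then
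\[
|\xi-\xi_L|+|\nabla(\xi-\xi_L)|\le2(|\xi|+|\nabla\xi|)\,\chi_{\{|\xi|>Le^{-|x|}\}}\,.
\]
Since $K$ is compact, $\xi_L\to\xi$ in $W^{1,p}$ uniformly on $K$ as $L\to\infty$. For large $L$, the functions $u_0=\xi_L/\|\xi_L\|_p$ therefore satisfy $(a)$ and $|u_0|\le M_0:=2Le^{-|x|}$.

Given $u_n$ satisfying $(a)$, let $v\in\Wz(A)$ solve $-\Delta_pv=|u_n|^{p-2}u_n$ in $A$, and set $u_{n+1}=v/\|v\|_p$. The map $u_n\mapsto u_{n+1}$ is odd and continuous, because $-\Delta_p$ is a homeomorphism of $\Wz(A)$ onto its dual. We have $-\Delta_pu_{n+1}=\kappa|u_n|^{p-2}u_n$ for some $\kappa>0$. Testing with $u_{n+1}$ and with $u_n$ gives
\[
\|\nabla u_{n+1}\|_p^p\le\kappa\le\|\nabla u_{n+1}\|_p^{p-1}\|\nabla u_n\|_p\,.
\]
Hence $\kappa\le1$ and $u_{n+1}$ satisfies $(a)$.

Suppose that $|u_n|\le M_n$, with $M_n>0$ and $|\nabla M_n|\le M_n$. Then $M_n\le e^{2r}M_n(x)$ on $B_{2r}(x)$. Lemma~\ref{lem:sub} gives, for a.e.\ $x$,
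\[
|u_{n+1}(x)|\le Cr^{-N}\int_{B_{2r}(x)}|u_{n+1}|+Cr^{p'}e^{2r}M_n(x)\,.
\]
Fix $r=r(N,p)$ with $Cr^{p'}e^{2r}\le1/2$. For a suitable $C_1=C_1(N,p)$ we obtain
\[
|u_{n+1}|\le M_{n+1}:=C_1\,e^{-|\cdot|}*|u_{n+1}|+\tfrac12M_n\,.
\]
Again $|\nabla M_{n+1}|\le M_{n+1}$. By Young's inequality, $M_{n+1}$ is an even continuous function of $\xi$ with values in $W^{1,p}(\R^N)$, and $\|M_{n+1}\|_p\le C_2+\frac12\|M_n\|_p$ with $C_2=C_2(N,p)$. For $n$ large, independently of $\xi$, we thus have $\|M_{n+1}\|_p\le2C_2+1$. Take $u=u_{n+1}$ and $M=2M_{n+1}\ge M_n$.
\end{proof}

The first consequence extends to all $p$ an inequality of Bucur~\cite{bucur}, with a constant independent of $m$.

\begin{proposition}\label{prop:torsion}
For every quasi open set $E\subseteq A$ and every $m\geq1$,
\[
1-\frac{\la_m(A)}{\la_m(E)}\le C\,\la_m(A)^{\frac Np+\frac1{p-1}}\bigl(T(A)-T(E)\bigr)\,.
\]
\end{proposition}

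\begin{proof}
Let $\tau=T(A)-T(E)$. By scaling, it suffices to show that $\la_m(A)<1$ implies $1/\la_m(E)\ge1-C\tau$. Take the family of Lemma~\ref{lem:family} with $\la=1$. By $(b)$ we have $M\le L$ for some $L=L(N,p)$, so $|u|\le L$ and $|u|\le Lw_A$.

Let $\psi=Lw_E$, let $\tilde u\in\Wz(E)$ be the truncation of $u$ between $\pm\psi$, and let $z=\max\{|u|,\psi\}$. From $J(z/L)\ge J(w_A)=J(w_E)-(p-1)\tau$ and $z\ge\psi$ we get $\|\nabla z\|_p^p\ge\|\nabla\psi\|_p^p-pL^p\tau$. Therefore
\begin{gather*}
\|\nabla\tilde u\|_p^p=\|\nabla u\|_p^p+\|\nabla\psi\|_p^p-\|\nabla z\|_p^p\le1+pL^p\tau\,,\\
1-\|\tilde u\|_p^p\le pL^{p-1}\int(|u|-\psi)^+\le pL^p\tau\,.
\end{gather*}
If $pL^p\tau<1$, then~\eqref{eq:push} yields $1/\la_m(E)\ge1-2pL^p\tau$. Otherwise this inequality is trivial.
\end{proof}

The next two lemmas remove, respectively, a boundary layer and the parts of $A$ with low density.

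\begin{lemma}\label{lem:trim}
There is $\eps_0=\eps_0(N,p)\in\,]0,1[$ with the following property. If $\la_k(A)\le1$ and $0<\eps\le\eps_0$, there exist $u_n\in\Wz(A)$ and positive Lipschitz functions $M_n$ with
\begin{equation}\label{eq:pairs}
|u_n|\le M_n\,,\qquad|\nabla M_n|\le2M_n\,,\qquad-\Delta_p|u_n|\le2M_n^{p-1}\chi_A\quad\text{in }\R^N,
\end{equation}
such that $E=\bigcup_n\{|u_n|>\eps M_n\}$ satisfies:
\begin{itemize}
\item[$(a)$] $\la_j(E)\le(1+C\eps)\la_j(A)$ for all $j\le k$;
\item[$(b)$] $\la_1(A\cap B_1(x))\le C_\eps$ for a.e.\ $x\in E$, where $C_\eps$ depends only on $N,p,\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $j\le k$ take the family of Lemma~\ref{lem:family} with $m=j$ and $\la=(1+\eps)\la_j(A)\le2$. Let $(u_n,M_n)$ enumerate the pairs corresponding to countable dense subsets of these $k$ compact sets. Then~\eqref{eq:pairs} holds by Lemma~\ref{lem:sub}$(a)$.

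On each family, $\tilde u=\operatorname{sign}(u)(|u|-\eps M)^+$ is an odd continuous function of $\xi$. It belongs to $\Wz(E)$ for a dense set of $\xi$, hence for all $\xi$. Since $\|\nabla\tilde u\|_p\le(1+C\eps)\la^{1/p}$ and $\|\tilde u\|_p\ge1-C\eps$, assertion $(a)$ follows from~\eqref{eq:push}.

Let $x$ be a Lebesgue point of $|u_n|$ with $|u_n(x)|>\eps M_n(x)$, and set $v=|u_n|/M_n(x)$. In $B_2(x)$ we have $v\le C$ and $-\Delta_pv\le C$. By~\eqref{eq:sup}, with $r$ small in terms of $\eps$, the integral of $v$ over $B_{1/2}(x)$ is bounded below by a positive constant depending only on $N,p,\eps$. By~\eqref{eq:cacc}, $\int_{B_1(x)}|\nabla v|^p\le C$. Multiplying $v$ by a cut-off function proves $(b)$.
\end{proof}

\begin{lemma}\label{lem:cut}
Set $\alpha=1/(2N)$. There is $\sigma_0=\sigma_0(N,p)\in\,]0,1[$ with the following property. Let $\la_m(A)\le1$, $0<\sigma\le\sigma_0$ and $1\le R\le2$. Let $B_R(x_l)$ be finitely many disjoint balls with $|A\cap B_R(x_l)|\le\sigma$. Then
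\[
\la_m\Bigl(A\setminus\bigcup_l\overline{B_{R-\sigma^\alpha}(x_l)}\Bigr)\le(1+C\sigma^{1+\alpha})\,\la_m(A)\,.
\]
\end{lemma}

\begin{proof}
We require $\sigma_0^\alpha\le1/2$ and $\sigma_0\le|B_{1/2}|/2$. Take the family of Lemma~\ref{lem:family} with $\la_m(A)<\la\le2$. Put $n=4N$, $d=\sigma^\alpha/(n+1)$ and
\[
e_l(\rho)=\int_{B_\rho(x_l)}|\nabla u|^p\,,\qquad\mu_l=\int_{B_R(x_l)}M^p\,.
\]
For $1/2\le\rho\le R$, inequality~\eqref{eq:sob} gives
\begin{equation}\label{eq:small}
d^{-p}\int_{B_\rho(x_l)}|u|^p\le Cd^{-p}\sigma^{p/N}e_l(\rho)\le C\sigma^{p\alpha}e_l(\rho)\,.
\end{equation}
Since $M^p\le C\mu_l$ on $B_R(x_l)$, we also have $\int_{A\cap B_R(x_l)}|f|^{p'}\le C\sigma\la\mu_l$.

Test the equation for $u$ with $\eta^pu$, where $\eta$ is a cut-off function between $B_{\rho-d}(x_l)$ and $B_\rho(x_l)$. Using $|fu|\le d^{-p}|u|^p+d^{p'}|f|^{p'}$, we find
\[
e_l(\rho-d)\le C\sigma^{p\alpha}e_l(\rho)+C\sigma^{1+\alpha}\la\mu_l\,.
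\]
Iterate $n$ times from $\rho=R$ and sum over $l$. As $np\alpha=2p\ge1+\alpha$, $\sum e_l(R)\le\la$ and $\sum\mu_l\le C$, we obtain
\[
\sum_le_l(R-nd)\le C\sigma^{1+\alpha}\la\,.
\]
Let $0\le\zeta\le1$ vanish on the balls $\overline{B_{R-\sigma^\alpha}(x_l)}$, equal $1$ outside the balls $B_{R-nd}(x_l)$, and satisfy $|\nabla\zeta|\le1/d$. By~\eqref{eq:small},
\[
\|\nabla(\zeta u)\|_p^p\le(1+C\sigma^{1+\alpha})\la\,,\qquad\|\zeta u\|_p^p\ge1-C\sigma^{1+\alpha}\,.
\]
If $\sigma_0$ is small, we conclude by~\eqref{eq:push}, letting $\la\to\la_m(A)$.
\end{proof}

\section{Estimates for shape subsolutions}\label{sect:sub}

\begin{definition}
Let $\Lambda>0$. A quasi open set $A$ with $0<|A|<\infty$ is a \emph{$(k,\Lambda)$-subsolution} if
\begin{equation}\label{eq:subsol}
|A\setminus E|\le\Lambda\Bigl(\max_{j\le k}\frac{\la_j(E)}{\la_j(A)}-1\Bigr)\qquad\text{for every quasi open }E\subseteq A\,.
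\end{equation}
\end{definition}

In that case $tA$ is a $(k,t^N\Lambda)$-subsolution.

\begin{proposition}\label{prop:cover}
Let $A$ be a $(k,\Lambda)$-subsolution and let $0<\ell\le\la_k(A)^{-1/p}$. Then:
\begin{itemize}
\item[$(a)$] $A^\sharp$ is covered by at most $C(|A|+\Lambda)\ell^{-N}$ open balls of radius $4\ell$;
\item[$(b)$] $|A\cap B_{2\ell}(x)|\ge C^{-1}\ell^N\min\{1,(\ell^N/\Lambda)^{2N}\}$ for every $x\in A^\sharp$.
\end{itemize}
\end{proposition}

\begin{proof}
By scaling, assume $\ell=1$. Fix $\sigma_1\le\sigma_0$ with $\sum_{n\ge0}(2^{-n}\sigma_1)^\alpha\le1$, and let $0<\sigma\le\sigma_1$. Consider $\nu$ disjoint balls $B_2(x_l)$ with $x_l\in A^\sharp$ and $|A\cap B_2(x_l)|\le\sigma$. We claim that
\begin{equation}\label{eq:count}
\nu\le C\Lambda\sigma^\alpha\,.
\end{equation}
Set $s_n=2^{-n}\sigma$, $R_0=2$ and $R_{n+1}=R_n-s_n^\alpha\ge1$. Since $|A\cap B_1(x_l)|>0$, for each $l$ there is a least $n\ge0$ with $|A\cap B_{R_{n+1}}(x_l)|>s_{n+1}$. For this $n$ we have $|A\cap B_{R_n}(x_l)|\le s_n$. Let $\nu_n$ be the number of indices $l$ leading to a given $n$. Applying Lemma~\ref{lem:cut} to these $\nu_n$ balls, and then~\eqref{eq:subsol}, we get
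\[
\nu_ns_{n+1}\le C\Lambda s_n^{1+\alpha}\,.
\]
So $\nu_n\le C\Lambda s_n^\alpha$, and summing over $n$ proves~\eqref{eq:count}.

Consequently, a subset of $A^\sharp$ with mutual distances at least $4$ has at most $|A|/\sigma_1+C\Lambda$ points. A maximal such subset gives $(a)$. For $(b)$, either $|A\cap B_2(x)|>\sigma_1$, or~\eqref{eq:count} applies with $\nu=1$ and $\sigma=|A\cap B_2(x)|$.
\end{proof}

\begin{proposition}\label{prop:per}
Every $(k,\Lambda)$-subsolution satisfies $P(A)\le C(|A|+\Lambda)\,\la_k(A)^{1/p}$.
\end{proposition}

\begin{proof}
By scaling, assume $\la_k(A)=1$. For small $\eps$ take the pairs of Lemma~\ref{lem:trim}. By~\eqref{eq:subsol}, some finite union $E_\eps=\bigcup_{n\le n_\eps}\{|u_n|>\eps M_n\}$ satisfies $|A\setminus E_\eps|\le C\Lambda\eps$. Cover $\R^N$ by balls $D_l=B_1(x_l)$ such that the balls $D_l'=B_2(x_l)$ have bounded overlap. For fixed $l$ put
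\[
W=\max_{n\le n_\eps}\frac{|u_n|}{\sup_{D_l'}M_n}\,.
\]
By~\eqref{eq:pairs} and Lemma~\ref{lem:sub}$(b)$, in $D_l'$ we have $0\le W\le1$ and $-\Delta_pW\le2\chi_A$. Moreover $W=0$ outside $A$, and $W>e^{-8}\eps$ on $E_\eps\cap D_l'$.

Let $\eta$ be a cut-off function between $D_l$ and $D_l'$, and let $t>0$. Testing with $\eta^p\min\{W,t\}$ gives
\[
\int_{\{W<t\}}\eta^p|\nabla W|^p\le Ct\,|A\cap D_l'|^{1/p}\Bigl(\int\eta^p|\nabla W|^p\Bigr)^{1/p'}+2t\,|A\cap D_l'|\,.
\]
The choice $t=2$ shows that $\int\eta^p|\nabla W|^p\le C|A\cap D_l'|$. Hence the left-hand side is at most $Ct|A\cap D_l'|$ for every $t$.

Now take $t=e^{-8}\eps$ and $\phi_\eps=\min\{W/t,1\}$. In $D_l$ we have $\phi_\eps=\chi_A$ outside $A\setminus E_\eps$, so $\phi_\eps\to\chi_A$ in $L^1(D_l)$ as $\eps\to0$. Using $|\nabla W|\le|\nabla W|^p+1$ on $\{0<W<t\}$, we get
\[
\int_{D_l}|\nabla\phi_\eps|\le C|A\cap D_l'|+C\eps^{-1}|D_l\cap(A\setminus E_\eps)|\,.
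\]
The sum over $l$ of the right-hand sides is at most $C(|A|+\Lambda)$. The lower semicontinuity of the total variation and Fatou's lemma give $P(A)\le\sum_lP(A;D_l)\le C(|A|+\Lambda)$.
\end{proof}

\section{On the existence of optimal sets in $\R^N$}\label{sect:exist}

By scaling, $A$ is $k$-optimal if and only if for every quasi open $E$ with $0<|E|<\infty$ there is $j\le k$ with
\begin{equation}\label{eq:opt}
|E|^{p/N}\la_j(E)\ge|A|^{p/N}\la_j(A)\,.
\end{equation}
A set with the same measure as a $k$-optimal set, and with no larger $\la_1,\dots,\la_k$, is again $k$-optimal.

\begin{proposition}\label{prop:opt}
Every $k$-optimal set $A$ is a $(k,N|A|/p)$-subsolution and satisfies $\la_k(A)\le C(k/|A|)^{p/N}$.
\end{proposition}

\begin{proof}
The first assertion follows from~\eqref{eq:opt}, because $(|A|/|E|)^{p/N}\ge1+\frac pN\frac{|A\setminus E|}{|A|}$ for $E\subseteq A$.

Fix $L=L(N,p)\ge2|B_2|$ so large that a ball of measure $L/4$ has first eigenvalue less than $1$. Rescale $A$ so that $|A|=Lk$. We must show that $\la_k(A)\le C$.

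Let $D$ be a union of $k$ disjoint balls of measure $L/4$. Then $|D|=|A|/4$ and $\la_k(D)<1$, so $\la_1(A)\le1$ by~\eqref{eq:opt}. Let $m\le k$ be the largest index with $\la_m(A)\le1$. Apply Lemma~\ref{lem:trim} with $m$ in place of $k$, and with $\eps=\eps(N,p)$ such that $1+C\eps<(3/2)^{p/N}$.

Suppose that the resulting set $E$ has $|E|\le|A|/2$. Then $A^*=\bigl((3/2)^{1/N}E\bigr)\cup D$ has measure at most $|A|$. Also $\la_j(A^*)<\la_j(A)$ for all $j\le k$: use $E$ for $j\le m$ and $D$ for $j>m$. This contradicts~\eqref{eq:opt}.

Hence $|E|>Lk/2\ge k|B_2|$. We can therefore choose $k$ points $x_l$, at mutual distances at least $2$, at which Lemma~\ref{lem:trim}$(b)$ holds. Lemma~\ref{lem:elem}$(a)$ gives $\la_k(A)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pareto}]
Assertion $(b)$ follows from Propositions~\ref{prop:opt}, \ref{prop:cover} and~\ref{prop:per}, taking for $\ell$ a small fixed multiple of $(c/k)^{1/N}$.

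To prove $(a)$, set $G(E)=\max_{j\le k}\la_j(E)/\la_j(A)$. For an integer $n\ge1$ and $0<t\le|B_n|$, Theorem~\ref{thm:dm} shows that
\[
I_n(t)=\min\{G(E):\ E\subseteq B_n\text{ quasi open},\ |E|=t\}
\]
is attained. Enlarging a set shows that $I_n(t)$ is nonincreasing, and shrinking it by a homothety shows that $t^{p/N}I_n(t)$ is nondecreasing. So $I_n$ is continuous. Moreover $I_n(t)\to\infty$ as $t\to0$. Hence $G(E)+|E|$ has a minimizer $A_n$ among the quasi open subsets of $B_n$.

Put $\Lambda=G(B_1)+|B_1|$, so that $G(A_n)+|A_n|\le\Lambda$. For quasi open $E\subseteq A_n$,
\[
|A_n\setminus E|\le G(E)-G(A_n)\le\Lambda\Bigl(\max_{j\le k}\frac{\la_j(E)}{\la_j(A_n)}-1\Bigr)\,.
\]
Thus $A_n$ is a $(k,\Lambda)$-subsolution with $|A_n|\le\Lambda$ and $\la_k(A_n)\le\Lambda\la_k(A)$. By Proposition~\ref{prop:cover} and Lemma~\ref{lem:elem}$(d)$, there is an integer $R$, independent of $n$, such that $A_n$ can be rearranged inside $B_R$ with the same measure and no larger $G$. Hence, for every quasi open $E$ of finite measure and every $n$,
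\[
G(A_R)+|A_R|\le G(A_n)+|A_n|\le G(E\cap B_n)+|E|\,.
\]
By Lemma~\ref{lem:elem}$(b)$, $A_R$ minimizes $G(E)+|E|$ in the whole of $\R^N$. In particular it minimizes $G$ among sets of its own measure.

Let $\widehat A$ be the homothetic copy of $A_R$ with measure $|A|$. It minimizes $G$ among sets of measure $|A|$. So it is $k$-optimal, and $G(\widehat A)\le G(A)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:pareto} and Lemma~\ref{lem:elem}$(d)$, every competitor in~\eqref{eq:pb} can be replaced, without increasing any of $\la_1,\dots,\la_k$, by a $k$-optimal set of measure $c$ contained in $B_R$, where $R=Ck^{1-1/N}c^{1/N}$. Therefore the minimizer in $B_R$ given by Theorem~\ref{thm:dm} solves~\eqref{eq:pb}. Making the replacement once more, we obtain a solution which is $k$-optimal and lies in $B_R$. Theorem~\ref{thm:pareto}$(b)$ bounds its perimeter.
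\end{proof}

\section{On the openness and connectedness of optimal sets}\label{sect:open}

From now on, constants may also depend on the sets considered and on $F$.

\begin{lemma}\label{lem:nondeg}
Let $A$ be $k$-optimal. Let $D$ be either $A$, or one of two sets of positive measure into which $A$ splits. Then $D$ is bounded and, for some $\Gamma>0$,
\begin{gather}
|D\cap\{v=0\}|\le\Gamma\bigl(J(v)-J(w_D)\bigr)\qquad\text{for all }v\in\Wz(D)\,,\label{eq:tsub}\\
\limsup_{r\to0}\ \frac1r\sup_{B_r(x)}w_D>0\qquad\text{for all }x\in D^\sharp\,.\label{eq:nondeg}
\end{gather}
\end{lemma}

\begin{proof}
Boundedness follows from Theorem~\ref{thm:pareto}. Let first $D=A$ and $w=w_A$. Given $v$, put $E=\{v\ne0\}$ and $\tau=T(A)-T(E)$, so that $(p-1)\tau\le J(v)-J(w)$. By Proposition~\ref{prop:torsion} there is $\theta>0$, independent of $v$, with $\la_j(A)/\la_j(E)\ge1-\theta\tau$ for $j\le k$. If $\theta\tau\le1/2$, then~\eqref{eq:subsol} gives $|A\setminus E|\le C\tau$. Otherwise $|A\setminus E|\le2|A|\theta\tau$. This proves~\eqref{eq:tsub}.

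Suppose that $\sup_{B_r(x)}w=o(r)$ for some $x\in A^\sharp$. Take $v=(1-\eta)w$, with $\eta$ a cut-off function between $B_r(x)$ and $B_{2r}(x)$. By~\eqref{eq:tsub} and~\eqref{eq:cacc},
\[
|A\cap B_r(x)|\le C\int_{B_{4r}(x)}(r^{-p}w^p+w)=o(1)\,|A\cap B_{4r}(x)|\,.
\]
So $|A\cap B_r(x)|$ decays faster than any power of $r$, which contradicts Proposition~\ref{prop:cover}$(b)$.

If $A$ splits into $D$ and $D'$, translate $D'$ far away from $D$. The new set is $k$-optimal by Lemma~\ref{lem:elem}$(c)$, and its torsion function is $w_D+w_{D'}$. Its property~\eqref{eq:nondeg} is local, and so passes to $D$. Its property~\eqref{eq:tsub}, applied to $v+w_{D'}$, gives~\eqref{eq:tsub} for $D$.
\end{proof}

The next lemma replaces Hopf's lemma, and needs no regularity of the boundary.

\begin{lemma}\label{lem:hopf}
Let $D$ be a bounded quasi open set satisfying~\eqref{eq:tsub}. Let $u\in\Wz(D)$, with $u>0$ a.e.\ in $D$ and $-\Delta_pu\ge0$ in $D$. Then $w_D\le Lu$ for some $L>0$.
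\end{lemma}

\begin{proof}
Write $w=w_D$, $S_t=\{w>tu\}$ and $a(t)=\int_{S_t}w$. Since $a(t)\to0$ as $t\to\infty$, we can make $a(1)$ as small as we wish by multiplying $u$ by a large constant. In this proof $C$ depends only on $N,p,\Gamma$. Let $1\le t<t+3h\le2$, and put $g=|\nabla w|+|\nabla u|$.

For $1\le s\le2$, test the equation for $w$ and the inequality for $su$ with $(w-su)^+$, and subtract. Recall that
\[
(|\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta)\cdot(\xi-\zeta)\ge C^{-1}(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2\,.
\]
We obtain
\[
\int_{S_s\cap\{g>0\}}g^{p-2}|\nabla w-s\nabla u|^2\le Ca(s)\,.
\]
We use this for $s=t$ and $s=t+h$. By the triangle inequality,
\[
|\nabla w-t\nabla u|+|\nabla w-(t+h)\nabla u|\ge hg/4\,,
\]
and therefore
\begin{equation}\label{eq:twoslopes}
\int_{S_{t+h}}g^p\le Ch^{-2}a(t)\,.
\end{equation}
The function $v=\min\{w,\frac2h((t+2h)u-w)^+\}$ equals $w$ outside $S_{t+h}$, vanishes on $S_{t+2h}$, and satisfies $|\nabla v|\le Cg/h$. Hence~\eqref{eq:tsub} and~\eqref{eq:twoslopes} give
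\[
|S_{t+2h}|\le Ch^{-p-2}a(t)\,.
\]
Finally, $z=(w-(t+2h)u)^+$ satisfies $z\ge hw/2$ on $S_{t+3h}$. By H\"older's inequality, \eqref{eq:sob} and~\eqref{eq:twoslopes},
\[
a(t+3h)\le\frac2h\int z\le\frac Ch\,|S_{t+2h}|^{\frac1{p'}+\frac1N}\|\nabla z\|_p\le Ch^{-\gamma}a(t)^{1+\frac1N}\,,
\]
with $\gamma=1+(p+2)(1+1/N)$. Thus $a_n=a(2-2^{-n})$ satisfies $a_{n+1}\le C2^{\gamma n}a_n^{1+1/N}$. If $a_0=a(1)$ is small enough, then $a_n\to0$, that is, $w\le2u$.
\end{proof}

We write $B_r^+=B_r\cap\{x_N>0\}$.

\begin{lemma}\label{lem:flat}
Let $D$ be a bounded quasi open set satisfying~\eqref{eq:nondeg}, with $0\in D^\sharp\subseteq\{x_N\ge0\}$. Then $w_D\le Cx_N^+$, and $|B_r^+\setminus D|=o(r^N)$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $w=w_D$, so that $-\Delta_pw\le1$ in $\R^N$. Comparison with the one-dimensional torsion function of a slab $\{0<x_N<d\}$ gives $w\le Cx_N^+$. Set $\beta(r)=\sup_{B_r^+}w/x_N$. As $r$ decreases to $0$, $\beta(r)$ decreases to a limit $\beta$, which is positive by~\eqref{eq:nondeg}.

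Suppose that $|B_{r_n}^+\setminus D|\ge\delta r_n^N$ for some $\delta>0$ and $r_n\to0$. The functions
\[
v_n(x)=\frac{w(r_nx)}{r_n\beta(4r_n)}
\]
satisfy $0\le v_n\le x_N^+$ and $-\Delta_pv_n\le r_n\beta^{1-p}\to0$ in $B_4$. By~\eqref{eq:cacc}, a subsequence converges in $L^p(B_2)$ to some $v$, and $|\{v=0\}\cap B_1^+|\ge\delta$. Choose a Lebesgue point $y\in B_1^+$ of $v$ with $v(y)=0$. By~\eqref{eq:sup} there is $s<y_N/4$, with $B_{2s}(y)\subseteq B_1^+$, such that
\[
v_n\le y_N/2\quad\text{on }B_s(y)\text{ for all large }n\,.
\]

We propagate this gain to the origin. Fix a smooth domain $U$ with $B_1^+\subseteq U\subseteq B_2^+$, and a nonzero $g\in C_c^\infty(B_s(y))$ with $g\ge0$. Let $\mathcal L=\Delta+(p-2)\partial_N^2$, and let $\psi\in C^2(\overline U)$ solve
\[
-\mathcal L\psi=g-\tau\ \text{ in }U\,,\qquad\psi=0\ \text{ on }\partial U\,.
\]
By Hopf's lemma $\partial_N\psi(0)>0$ when $\tau=0$, and we fix $\tau>0$ so small that this is still true. Then $\psi\ge\kappa x_N$ in $B_\rho^+$ for some $\kappa,\rho>0$.

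For $\Psi=x_N-\sigma\psi$ we have $-\Delta_p\Psi=\sigma\mathcal L\psi+O(\sigma^2)$. Fix $\sigma>0$ so small that
\[
-\Delta_p\Psi\ge\sigma\tau/2\ \text{ in }U\setminus B_s(y)\,,\qquad\Psi\ge y_N/2\ \text{ in }B_s(y)\,.
\]
For large $n$, the function $(v_n-\Psi)^+$ belongs to $\Wz(U)$ and vanishes on $B_s(y)$. Using it as a test function gives $v_n\le\Psi$ in $U$. Hence $v_n\le(1-\sigma\kappa)x_N$ in $B_\rho^+$, and so
\[
\beta\le\beta(\rho r_n)\le(1-\sigma\kappa)\beta(4r_n)\,.
\]
Letting $n\to\infty$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $A$ solve~\eqref{eq:pb}. By the assumption on $F$, it is $k$-optimal, hence bounded. Put $\la=\la_1(A)$. Let $u\ge0$ minimize $\Ra$ in $\Wz(A)$, with $\|u\|_p=1$. Then $u$ is bounded and $-\Delta_pu=\la u^{p-1}$ in $A$.

\smallskip\noindent\emph{Step 1. Outer perturbations.}
Let $E$ be quasi open, with $c\le|E|\le2c$ and $\la_j(E)\le\la_j(A)$ for all $j\le k$. Put $s=(|E|/c)^{p/N}$. Rescaling $E$ to measure $c$ and using the assumptions on $F$, we get
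\begin{align*}
F(\la_1(A),\dots,\la_k(A))&\le F(s\la_1(E),s\la_2(A),\dots,s\la_k(A))\\
&\le F(\la_1(A),\dots,\la_k(A))-\delta(\la-\la_1(E))+C(s-1)\,.
\end{align*}
The constants do not depend on $E$, since $\la_1(E)$ is bounded away from $0$. Hence $\la-\la_1(E)\le C(|E|-c)$.

Now let $A^*$ be any quasi open set with $|A^*|=c$, $u\in\Wz(A^*)$ and $\la_j(A^*)\le\la_j(A)$ for $j\le k$; for instance $A^*=A$. Let $B$ be a ball with $|B|\le c$. Let $h\geq0$ be $p$-harmonic in $B$ and equal to $u$ outside $B$. With $E=A^*\cup B$ we have $\|\nabla h\|_p^p\ge\la_1(E)(1-\int_Bu^p)$, whence
\[
\int_B(|\nabla u|^p-|\nabla h|^p)\le C|B\setminus A^*|+\la\int_Bu^p\,.
\]
By strict convexity and homogeneity, for every $\eps>0$,
\[
|\xi-\zeta|^p\le\eps|\zeta|^p+C_\eps\bigl(|\xi|^p-|\zeta|^p-p|\zeta|^{p-2}\zeta\cdot(\xi-\zeta)\bigr)\,.
\]
Since $h$ is the $p$-harmonic replacement of $u$, it follows that
\begin{equation}\label{eq:almost}
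\int_B|\nabla(u-h)|^p\le\eps\int_B|\nabla u|^p+C_\eps\Bigl(|B\setminus A^*|+\int_Bu^p\Bigr)\,.
\end{equation}

\smallskip\noindent\emph{Step 2. Continuity of $u$.}
Let $\phi(r)=\int_{B_r(x)}|\nabla u|^p$, and fix $r_0\leq1$ with $|B_{r_0}|\le c$. By~\eqref{eq:almost} and~\eqref{eq:grad},
\[
\phi(\rho)\le C\bigl((\rho/r)^N+\eps\bigr)\phi(r)+C_\eps r^N\qquad\text{for }0<\rho\le r\le r_0\,.
\]
For $\eps$ small, the usual iteration~\cite[Chapter~III, Lemma~2.1]{gia} gives $\phi(r)\le Cr^{N-1}$, uniformly in $x$. By Morrey's theorem, $u$ is H\"older continuous.

Let $\Om$ be a connected component of the open set $\{u>0\}$. Then $u\chi_\Om\in\Wz(\Om)$, and testing the equation with this function shows that it also minimizes $\Ra$. Replacing $u$ with a multiple of it, we may assume that $\Om=\{u>0\}\subseteq A$.

\smallskip\noindent\emph{Step 3. $A$ splits into $\Om$ and $A'=A\setminus\Om$.}
Let $\varphi\in\Wz(A)$ be bounded, and let $t>0$. Testing $-\Delta_pu\ge0$ with $|\varphi|^p(u+t)^{1-p}$ and using H\"older's inequality, we find
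\[
\Bigl\|\frac{\varphi\,\nabla u}{u+t}\Bigr\|_p\le p'\|\nabla\varphi\|_p\,.
\]
So $\varphi\nabla u/u\in L^p(\Om)$. As $t\to0$, the functions $\varphi u/(u+t)\in\Wz(\Om)$ converge to $\varphi\chi_\Om$ pointwise and, by dominated convergence, in $W^{1,p}$. Thus $\varphi\chi_\Om\in\Wz(\Om)$. By truncation this holds for every $\varphi\in\Wz(A)$. Choosing $\varphi$ with $\{\varphi>0\}=A$ shows that $A'=\{\varphi-\varphi\chi_\Om>0\}$ is quasi open, and the claim follows.

Lemma~\ref{lem:nondeg} therefore applies to $\Om$. By Lemma~\ref{lem:hopf} and the comparison principle,
\begin{equation}\label{eq:equiv}
C^{-1}w_\Om\le u\le Cw_\Om\,.
\end{equation}

\smallskip\noindent\emph{Step 4. $A=\Om$.}
Suppose that $|A'|>0$. Place the origin at a point of $\Om^\sharp$ where $x_N$ is least. Translate $A'$ to a set $A''$ with $0\in(A'')^\sharp\subseteq\{x_N\le0\}$. By Lemma~\ref{lem:elem}$(c)$, the set $A^*=\Om\cup A''$ is admissible in~\eqref{eq:almost}. Lemma~\ref{lem:flat}, applied to $\Om$ and to the reflection of $A''$, gives
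\[
|B_r\setminus A^*|=o(r^N)\,,\qquad u\le Cx_N^+\,.
\]
By~\eqref{eq:cacc}, $\int_{B_r}|\nabla u|^p\le Cr^N$. Let $h_r$ be the $p$-harmonic replacement of $u$ in $B_r$. Since $\eps$ is arbitrary in~\eqref{eq:almost}, Poincar\'e's inequality gives
\[
\int_{B_r}|u-h_r|^p\le Cr^p\int_{B_r}|\nabla(u-h_r)|^p=o(r^{N+p})\,.
\]
As $u$ vanishes on half of $B_{r/2}$, we infer that $\inf_{B_{r/2}}h_r=o(r)$. By Harnack's inequality, $\sup_{B_{r/2}}h_r=o(r)$. Hence $\int_{B_{r/2}}u=o(r^{N+1})$, and~\eqref{eq:sup} yields $\sup_{B_{r/4}}u=o(r)$. In view of~\eqref{eq:equiv}, this contradicts~\eqref{eq:nondeg} for $\Om$.

So $|A'|=0$. Being quasi open, $A'$ has zero capacity.

\smallskip\noindent\emph{Step 5. Lipschitz continuity.}
For $y\notin\Om$ set $S(y,r)=\sup_{B_r(y)}u$. We claim that, for some $L$,
\begin{equation}\label{eq:decay}
S(y,r/8)\le\max\{S(y,r)/8,\ Lr\}\qquad\text{for all }y\notin\Om\text{ and }r\le r_0\,.
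\end{equation}
Otherwise~\eqref{eq:decay} fails with $L=n$ at some $y_n,r_n$, for every $n$. The functions $u_n=u(y_n+r_n\,\cdot)/S(y_n,r_n)$ satisfy
\[
0\le u_n\le1\ \text{ in }B_1\,,\qquad u_n(0)=0\,,\qquad\sup_{B_{1/8}}u_n>1/8\,.
\]
They are bounded in $W^{1,p}(B_{1/2})$ by~\eqref{eq:cacc}. On balls $B\subseteq B_{1/2}$ they satisfy~\eqref{eq:almost} with the last term replaced by $C_\eps n^{-p}|B|$. As in Step~2, they are equicontinuous on $B_{1/4}$.

Their $p$-harmonic replacements $h_n$ in $B_{1/2}$ are also equicontinuous on $B_{1/4}$, by~\eqref{eq:grad}, and $u_n-h_n\to0$ in $L^p$. So $u_n-h_n\to0$ uniformly on $B_{1/4}$. Then $h_n(0)\to0$, and Harnack's inequality gives $\sup_{B_{1/8}}u_n\to0$, a contradiction.

Iterating~\eqref{eq:decay} gives $u\le C\operatorname{dist}(\cdot,\R^N\setminus\Om)$. Finally, let $v$ be the torsion function or any eigenfunction of $\Om$. Since $\Delta_pv$ is bounded in $\Om$, \eqref{eq:equiv} yields
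\[
|v|\le Cw_\Om\le C\operatorname{dist}(\cdot,\R^N\setminus\Om)\,.
\]
By~\eqref{eq:grad}, $\nabla v$ is bounded in $\Om$. It vanishes a.e.\ outside $\Om$, so $v$ is Lipschitz continuous on $\R^N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} H.~W. Alt and L.~A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{bobkov} V. Bobkov, \emph{Non-Ljusternik--Schnirelman eigenvalues of the pure $p$-Laplacian exist}, arXiv:2604.01138 (2026).

\bibitem{bucur} D. Bucur, \emph{Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian}, Arch. Ration. Mech. Anal. 206 (2012), 1073--1083.

\bibitem{bm} D. Bucur and D. Mazzoleni, \emph{A surgery result for the spectrum of the Dirichlet Laplacian}, SIAM J. Math. Anal. 47 (2015), 4451--4466.

\bibitem{bmpv} D. Bucur, D. Mazzoleni, A. Pratelli and B. Velichkov, \emph{Lipschitz regularity of the eigenfunctions on optimal domains}, Arch. Ration. Mech. Anal. 216 (2015), 117--151.

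\bibitem{bdm} G. Buttazzo and G. Dal Maso, \emph{An existence result for a class of shape optimization problems}, Arch. Rational Mech. Anal. 122 (1993), 183--195.

\bibitem{caff} L.~A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. II}, Comm. Pure Appl. Math. 42 (1989), 55--78.

\bibitem{dp} D. Danielli and A. Petrosyan, \emph{A minimum problem with free boundary for a degenerate quasilinear operator}, Calc. Var. Partial Differential Equations 23 (2005), 97--124.

\bibitem{dl} M. Degiovanni and S. Lancelotti, \emph{Linking solutions for $p$-Laplace equations with nonlinearity at critical growth}, J. Funct. Anal. 256 (2009), 3643--3659.

\bibitem{dm} M. Degiovanni and D. Mazzoleni, \emph{Optimization results for the higher eigenvalues of the $p$-Laplacian associated with sign-changing capacitary measures}, J. London Math. Soc. 104 (2021), 97--146; arXiv:1905.09563.

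\bibitem{dib} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{fmz} N. Fusco, S. Mukherjee and Y.~R.-Y. Zhang, \emph{A variational characterisation of the second eigenvalue of the $p$-Laplacian on quasi open sets}, Proc. Lond. Math. Soc. 119 (2019), 579--612.

\bibitem{gia} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.

\bibitem{hkm} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Dover, 2006.

\bibitem{henrot} A. Henrot (ed.), \emph{Shape optimization and spectral theory}, De Gruyter Open, 2017.

\bibitem{kl1} D. Kriventsov and F. Lin, \emph{Regularity for shape optimizers: the nondegenerate case}, Comm. Pure Appl. Math. 71 (2018), 1535--1596.

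\bibitem{kl2} D. Kriventsov and F. Lin, \emph{Regularity for shape optimizers: the degenerate case}, Comm. Pure Appl. Math. 72 (2019), 1678--1721.

\bibitem{mz} J. Mal\'y and W.~P. Ziemer, \emph{Fine regularity of solutions of elliptic partial differential equations}, American Mathematical Society, 1997.

\bibitem{mp} D. Mazzoleni and A. Pratelli, \emph{Existence of minimizers for spectral problems}, J. Math. Pures Appl. 100 (2013), 433--453.

\bibitem{mtv} D. Mazzoleni, S. Terracini and B. Velichkov, \emph{Regularity of the optimal sets for some spectral functionals}, Geom. Funct. Anal. 27 (2017), 373--426.

\bibitem{tol} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{tr} N.~S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. 20 (1967), 721--747.

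\end{thebibliography}
\end{document}
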